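\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\L}{\mathbb{L}}
\newcommand{\df}{\textbf}
\newcommand{\pc}{p_{\mathrm{c}}}
\newcommand{\psite}{p_{\mathrm{site}}}
\newcommand{\pfin}{p_{\mathrm{fin}}}
\newcommand{\rad}{\mathrm{rad}}

\begin{document}

\title{A short proof that finite clusters percolate above the critical point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Delete from $\Z^d$ the vertices of the infinite cluster of bond percolation
with parameter $p$. Grimmett, Holroyd, and Kozma proved that, when $d\ge 19$,
what is left has an infinite component for some $p>\pc$. We give a
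self-contained proof, valid for $d\ge 16$, which consists of one coin-tossing
construction and one classical second-moment estimate. We also give a short
proof of their more general theorem on spread-out and fattened clusters.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The infinite cluster of supercritical bond percolation on the square lattice
winds around every vertex, and so cuts the rest of the lattice into finite
pieces. In higher dimensions there may be room to pass it by. Let $X$ be the
subgraph of $\Z^d$ induced by the vertices whose open clusters are finite, and
let $\pfin$ be the supremum of the parameters $p$ at which $X$ has an infinite
component with positive probability. Below the critical probability $\pc$, the
graph $X$ is the whole lattice, so $\pc\le\pfin$. The main theorem of Grimmett,
Holroyd, and Kozma \cite[Thm 1.1]{GHK} says that this inequality is strict for
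$d\ge 19$. We prove it in the following form.

\begin{thm}\label{main}
If $d\ge 16$, then
$$
\pc<\frac{5}{4d+5}\le\pfin .
$$
\end{thm}

The proof quotes no theorem about percolation, and its arithmetic can be done
by hand. We grow the open clusters inwards from the exterior of a box, and let
each vertex decide with its own $2d$ coins whether to admit them. A vertex
whose coins all show tails is never reached. Thus $X$ contains an independent
site percolation of density $(1-p)^{2d}$. When $p$ is a little above $1/d$,
this density is of constant order, while the bond and site critical
probabilities are both less than $p$.

We know of three earlier proofs. The original one \cite{GHK} is a block
argument. It uses an isoperimetric inequality, a domination theorem for
finitely dependent fields, and the one-arm estimate of Kozma and Nachmias
\cite{KN}, which rests on the lace expansion. By \cite{FH} it extends to
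$d\ge 11$. Bock, Damron, Newman, and Sidoravicius \cite{BDNS} reached $d\ge 10$
by a second-moment analysis of the dependent field of vertices that meet no
open edge. The work closest to ours is that of Jiang and Lang \cite{JL}, who
reached $d\ge 9$. The comparison of $X$ with site percolation of density
$(1-p)^{2d}$ is due to them, as is the plan of combining it with upper bounds on
the two critical probabilities. They derive the comparison from the infinite
form of Hall's marriage theorem and a theorem of Martineau, Poudevigne, and Rax
\cite{MPR} on lifts of random variables. Their upper bounds come from a refined
second-moment calculation, evaluated numerically.

Our simplification is a direct, one-paragraph proof of the comparison, which
needs neither of those two theorems. For the upper bounds, a crude form of
Kesten's argument for oriented percolation \cite{CD} suffices, and we give it
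in full. We do not improve on the range of dimensions in \cite{JL}.

Grimmett, Holroyd, and Kozma deduce their theorem from a more general
criterion \cite[Thm 4.1]{GHK}. It assumes a bound on the critical one-arm
probability, and it allows the edges to be spread out and the infinite cluster
to be fattened before it is deleted. Theorem \ref{main} does not need this
criterion. So that nothing is lost, we reprove it as Theorem \ref{arm}, using
only a union bound and the planar Peierls argument.

Notation is fixed in Section \ref{sec:not}. The comparison is proved in
Section \ref{sec:coin}, and Theorem \ref{main} in Section \ref{sec:perc}.
Section \ref{sec:spread} treats spread-out and fattened clusters.

\section{Notation}\label{sec:not}

Let $d\ge 2$, let $\L^d$ be the nearest-neighbour graph on $\Z^d$, and measure
distance with the supremum norm $\|\cdot\|$. For an integer $S\ge 1$, the
\df{spread-out} graph $\L^d_S$ has an edge $\langle x,y\rangle$ whenever
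$0<\|x-y\|\le S$. By convention $\L^d_0=\L^d$. We write $D$ for the degree of
$\L^d_S$, so that $D=2d$ when $S=0$.

Under the measure $\P_p^S$, the edges of $\L^d_S$ are independently \df{open}
with probability $p$, and \df{closed} otherwise. The critical probability is
$\pc^S$. Let $I$ be the set of vertices in infinite open clusters, and let
$X=\Z^d\setminus I$. For an integer $F\ge 0$, let $X^F$ be the set of vertices
at distance more than $F$ from $I$, so that $X^0=X$. Whatever the value of $S$,
paths and components of $X^F$ are taken in $\L^d$. Set
$$
\pfin^S(F):=\sup\bigl\{p:\P_p^S(X^F\text{ has an infinite component})>0\bigr\}.
$$
We omit $S$ and $F$ when they are zero. The critical probability of site
percolation on $\L^d$ is denoted $\psite$. General background may be found in
\cite{G99}.

\section{Coin-tossing lemma}\label{sec:coin}

For $S=0$, the lemma of this section is \cite[Prop.\ 1]{JL}. The device of
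giving an edge one coin for each of its two directions is classical: see
\cite{FHam,McD}, and \cite{GS} for related comparisons between bond and site
percolation. The point here is to start the exploration outside a finite set,
and to keep the vertices that it cannot enter.

\begin{lemma}\label{coin}
Let $B\subset\Z^d$ be finite. One can couple a configuration of law $\P_p^S$
with a random set $Y\subseteq B$, containing each vertex of $B$ independently
with probability $(1-p)^D$, in such a way that $Y\subseteq X$. Consequently,
\begin{equation}\label{criterion}
(1-p)^D>\psite\quad\text{implies}\quad p\le\pfin^S .
\end{equation}
\end{lemma}

\begin{proof}
Give each vertex of $B$ its own $D$ coins, one for each incident edge. The
coins are independent and show heads with probability $p$. Let $Y$ be the set
of vertices whose coins all show tails.

At the start, the vertices of $B$ are \df{dry} and all others are \df{wet}. As
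long as some untested edge joins a wet vertex to a dry vertex $v$, take the
first such edge in a fixed ordering, and \df{test} it with the coin that $v$
holds for it. On heads, the edge is open and $v$ becomes wet. On tails, the
edge is closed. This stops after finitely many tests, and we then decide all
untested edges with new coins. Each edge is decided once, by a coin not
previously examined, so the configuration has law $\P_p^S$. At the end, every
edge between a wet vertex and a dry one is closed, so the cluster of a dry
vertex lies in $B$ and is finite. The vertices of $Y$ never become wet. Hence
$Y\subseteq X$.

For \eqref{criterion}, take $B=[-n,n]^d\cap\Z^d$. If $(1-p)^D>\psite$, then
$Y$, and hence $X$, contains a path from $0$ to distance $n$ with probability
bounded away from zero as $n\to\infty$. For $X$ these events decrease in $n$,
so the component of $0$ in $X$ is infinite with positive probability.
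\end{proof}

\section{Percolation of finite clusters}\label{sec:perc}

It remains to bound the two critical probabilities. For $d\ge 5$, let
$$
g(d):=1+\frac 2d+\frac{30}{d^2}+2d^{5/2}(2\pi)^{-(d-1)/2}.
$$
Each of the last three terms decreases with $d$.

\begin{prop}\label{kesten}
For $d\ge 5$, both $\pc$ and $\psite$ are at most $g(d)/(d+g(d))$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Let $d\ge 16$ and $p=5/(4d+5)$. We have
$$
g(d)\le g(16)<1+0.125+0.118+0.003<\tfrac54,
$$
so $\pc<p$ and $\psite<p$ by Proposition \ref{kesten}. Moreover,
$$
(1-p)^{2d}=\Bigl(1+\frac{5}{4d}\Bigr)^{-2d}>e^{-5/2}>\frac1{13}>p>\psite ,
$$
so $p\le\pfin$ by \eqref{criterion}.
\end{proof}

The argument for Proposition \ref{kesten} is Kesten's, and it appears, together
with estimates like those below, in the paper of Cox and Durrett \cite{CD}.

\begin{proof}[Proof of Proposition \ref{kesten}]
Call a path \df{oriented} if each step increases one coordinate by $1$. Let $W$
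and $W'$ be independent oriented random walks from $0$, with steps uniform on
the $d$ directions, and let
$$
G:=\sum_{n\ge 1}\P(W_n=W'_n).
$$

We first show that $G\le g(d)/d$. The $n$th term is at most
$m_n:=\max_x\P(W_n=x)$. The sequence $(m_n)$ is non-increasing, since the law
of $W_{n+1}$ is an average of translates of the law of $W_n$. The law of $W_n$
is multinomial, so $m_n\le n!/d^n$. When $n=jd$, the most likely point is
$(j,\dots,j)$, and
$$
m_{jd}=\frac{(jd)!}{(j!)^d\,d^{jd}}\le\sqrt d\,(2\pi j)^{-(d-1)/2}.
$$
Here we used Stirling's formula $n!=\sqrt{2\pi n}\,(n/e)^ne^{\delta_n}$, in
which $\delta_n$ is positive and decreasing. Bound $m_n$ by $m_4$ for
$4\le n<d$, and by $m_{jd}$ for $jd\le n<(j+1)d$. Since
$\sum_{j\ge1}j^{-(d-1)/2}<2$, this gives
$$
G\le\frac1d+\frac2{d^2}+\frac6{d^3}+d\cdot\frac{24}{d^4}
+d\cdot 2\sqrt d\,(2\pi)^{-(d-1)/2}=\frac{g(d)}d .
$$

Now let $M$ be the number of $n\ge 0$ with $W_n=W'_n$. It counts the visits to
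$0$ of the random walk $W-W'$, so it is geometric with mean $1+G$. That is,
$\P(M>k)=\rho^k$ with $\rho=G/(1+G)$. Fix $r\in(\rho,1)$, so that
$\E(r^{-M})<\infty$.

Consider either bond or site percolation on $\L^d$ with parameter $r$, and let
$N_n$ be the number of open oriented $n$-step paths from $0$. If two such paths
share $k$ edges (in the site model, $k$ vertices), the probability that both
are open is $r^{-k}$ times the product of their separate probabilities. The
walks $W$ and $W'$ can share a vertex only by visiting it at the same time, so
they share $M$ vertices and at most $M$ edges. Averaging over pairs of paths
gives $\E(N_n^2)\le(\E N_n)^2\,\E(r^{-M})$. By the Cauchy--Schwarz inequality,
$$
\P(N_n>0)\ge\frac{(\E N_n)^2}{\E(N_n^2)}\ge\frac1{\E(r^{-M})}>0
\qquad\text{for all }n.
$$
Both models therefore percolate at $r$. Hence both critical probabilities are
at most $\rho\le g(d)/(d+g(d))$.
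\end{proof}

\section{Spread-out and fattened clusters}\label{sec:spread}

The same two ingredients give the result of \cite{GHK} for sufficiently
spread-out models, again without the lace expansion. We use the theorem of
Penrose \cite{Pen} that, for fixed $d\ge 2$, one has $D\pc^S\to 1$ as
$S\to\infty$.

\begin{prop}\label{spread}
If $d\ge 7$ and $S$ is sufficiently large, then $\pc^S<\pfin^S$.
\end{prop}

\begin{proof}
Since $g(7)<3$, Proposition \ref{kesten} gives $\psite<0.3$. Let $p=1.1/D$. As
$S\to\infty$, we have $(1-p)^D\to e^{-1.1}>0.3$. For large $S$, therefore,
$p>\pc^S$ by Penrose's theorem, and $p\le\pfin^S$ by \eqref{criterion}.
\end{proof}

We turn to the general criterion. Let $\rad(C)$ be the supremum of $\|x\|$ over
the open cluster $C$ of the origin. The next theorem contains
\cite[Thm 4.1]{GHK}, where \eqref{onearm} is assumed for all large $n$.

\begin{thm}\label{arm}
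Let $d\ge 2$ and $S,F\ge 0$. There exists $c=c(d,F)>0$ with the following
property. If
\begin{equation}\label{onearm}
\P^S_{\pc^S}\bigl(\rad(C)\ge n\bigr)\le\frac cn
\end{equation}
for some integer $n\ge\max\{1,S,F\}$, then $\pc^S<\pfin^S(F)$.
\end{thm}

Kozma and Nachmias \cite{KN} proved that the left side of \eqref{onearm} is
$\mathrm{O}(n^{-2})$ when $S=0$ and $d\ge 19$, and also when $d\ge 7$ and $S$ is
large. (See \cite{EGPS} for a shorter proof in the second case.) In both cases
the conclusion thus holds for every $F$, as in \cite{GHK}.

As in \cite{GHK}, we replace infinite connections by connections to distance
$n$, and then raise $p$ by continuity. The idea of working near a plane appears
in \cite{ADKS}. The proof becomes short because we use line segments in place of
boxes. A segment has only $n+1$ vertices, so it is likely to miss the large
clusters altogether, and segments with a common endpoint are automatically
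joined.

\begin{proof}[Proof of Theorem \ref{arm}]
Let $\epsilon=10^{-450}$ and $c=\frac14\epsilon(2F+1)^{-d}$. Call a vertex $y$
\df{long} if its open cluster contains a vertex at distance at least $n$ from
$y$. Edges have length at most $n$, so this event depends only on the edges
within distance $2n$ of $y$. Its probability is thus a polynomial in $p$, which
equals $1$ at $p=1$. By \eqref{onearm}, we may fix $p\in(\pc^S,1)$ at which this
probability is at most $2c/n$.

Consider the square lattice with vertex set $n\Z^2\times\{0\}^{d-2}$. Each of
its edges is a straight \df{segment} of $n+1$ vertices of $\L^d$. Call a segment
\df{blocked} if some long vertex lies within distance $F$ of it. Every vertex of
$I$ is long, so an unblocked segment lies in $X^F$. By a union bound, a given
segment is blocked with probability at most
$$
(n+1)(2F+1)^d\,\frac{2c}n\le\epsilon .
$$

The state of a segment is determined by the edges within distance $7n/2$ of its
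midpoint. At most $2\cdot 15^2=450$ segments have their midpoints within
distance $7n$ of a given midpoint. From any $\ell$ segments we can therefore
choose greedily at least $\ell/450$ that depend on disjoint sets of edges. So
all $\ell$ are blocked with probability at most $\epsilon^{\ell/450}=10^{-\ell}$.

If no infinite path of unblocked segments starts at $0$, then some cycle of the
planar dual lattice surrounds $0$ and crosses only blocked segments. At most
$\ell3^\ell$ dual cycles of length $\ell$ surround $0$, and
$\sum_{\ell\ge1}\ell3^\ell10^{-\ell}=\frac{30}{49}<1$. Hence $X^F$ has an
infinite component with positive probability, and $\pfin^S(F)\ge p>\pc^S$.
\end{proof}

\section*{Open Questions}

\begin{enumerate}
\item The question of \cite{GHK}, whether $\pc<\pfin$, appears to remain open
for $3\le d\le 8$. Can one prove $(1-\pc)^{2d}>\psite$ for $4\le d\le 8$, as the
numerical values collected in \cite{JL} suggest?
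\item Lemma \ref{coin} and Proposition \ref{kesten} give
$\pfin\ge(1-\mathrm{o}(1))(\log d)/(2d)$ as $d\to\infty$, a bound first proved
in \cite{BDNS}. Is this the true order of $\pfin$, as asked there?
\end{enumerate}

\end{document}
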